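\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\bF}{\mathbf F}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Long-time asymptotics and blow-up for the integrable nonlocal focusing nonlinear Schr\"odinger equation with general step-like initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
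This paper concerns the equation $iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0$ with initial data that tend exponentially fast to $0$ as $x\to-\infty$ and to $A>0$ as $x\to+\infty$. The large-$t$ behavior has been known in open sectors, provided that the solution exists and that the zeros and the winding of the spectral functions follow the pattern of a shifted step. We remove these hypotheses: for all data with nonzero reflection we obtain the asymptotics along all but finitely many rays. A new regime appears, in which the solution grows like a power of $t$ that can be arbitrarily large. We also give uniform formulas in the transition zones, including the zone around $x=0$. If the spectral functions have no real zeros, the formulas cover the whole region $|x|\le Ct$. Finally, we prove finite-time blow-up for an open dense set of data containing all steps located at a point $R\ge0$. The asymptotic formulas describe the continuation of the solution past its singularities.
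\end{abstract}

\section{Introduction}
Our subject is the step-like Cauchy problem for the focusing nonlocal nonlinear Schr\"odinger (NNLS) equation,
\begin{subequations}\label{ivp}
\begin{align}
\label{nnls}
&iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0,\qquad x\in\mathbb R,\ t>0,\\
\label{data}
&q(x,0)=q_0(x),\qquad e^{\kappa|x|}\bigl(q_0(x)-AH(x)\bigr)\in L^2(\mathbb R).
\end{align}
\end{subequations}
Here $H$ is the Heaviside function, and $A>0$ and $\kappa>0$ are arbitrary.

Equation \eqref{nnls} is a $PT$ symmetric reduction of the AKNS system, found by Ablowitz and Musslimani \cite{AM}. It is integrable, but even its solitons can have poles \cite{AM,G}. Rybalko and Shepelsky adapted the nonlinear steepest descent method \cite{DZ} to it. For decaying data they showed \cite{RS1} that the decay rate along a ray $\xi=\frac{x}{4t}$ is $t^{-1/2+\Im\nu}$, where $\nu$ is a spectral function, assuming $|\Im\nu|<\frac12$. Small decaying data have recently been treated by energy methods \cite{MSU}.

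Data close to $AH(x)$ were studied in \cite{RS2}, and data close to the shifted step $AH(x-R)$, $R>0$, in \cite{RS3}. The theorem of \cite{RS3} gives the asymptotics in $4n+2$ open sectors, where the solution alternately decays and tends to constants. It assumes that the solution exists and that the spectral functions $a_1,a_2$ satisfy \emph{Assumptions A}: $a_2$ has no zeros; $a_1$ has $2n+1$ zeros, all simple and non-real, exactly one of them imaginary; and their real parts interlace with the points $-\omega_j$ at which $\arg(a_1a_2)$ passes the odd multiples of $\pi$. The proof there is written for reflection coefficients that continue analytically to the complex plane. Hypotheses of the same kind are made for oscillating backgrounds \cite{RST} and for the defocusing equation \cite{RS4}, where the transitions between sectors are also discussed. For data with a single non-real zero, \cite{RS5} reaches the curves $|x|=Ct^\gamma$, $\frac12<\gamma<1$. To our knowledge, the region closer to the $t$-axis has not been described even for the pure step.

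In \cite{RS6} the Riemann--Hilbert (RH) problem is used to continue solutions on the zero background past blow-up. We understand the solution of \eqref{ivp} in the same way (Proposition~\ref{p:sol}) and prove three results.
\begin{enumerate}
\item \emph{Assumptions A and the existence hypothesis are not needed} (Theorem~\ref{th1}). Both $a_1$ and $a_2$ may have zeros of any multiplicity, also on the real axis, and the winding is arbitrary. One function $\mu(\xi)$ governs the behavior. Assumptions A confine it to $(-\frac32,\frac12)$, and outside $[-\frac32,\frac12]$ the solution grows like a power of $t$.
\item \emph{The transition zones} around the rays given by the non-real zeros and around $x=0$ are described by one explicit formula (Theorem~\ref{th2}). If $a_1$, $a_2$ and the third spectral function $b$ have no real zeros, it covers all of $|x|\le Ct$.
\item \emph{The solution blows up in finite time whenever $a_2(0)\neq0$} (Theorem~\ref{th3}). This condition is open and dense, and it is a part of Assumptions A. So within the class \eqref{data} the solutions described in \cite{RS3} always have singularities.
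\end{enumerate}
Three degenerate situations are not covered: a ray whose stationary point is a real zero of $a_1a_2$; some of the rays at which $b(\xi)b(-\xi)=0$; and the ray $x=0$ when $a_2(0)=0$. Unless $b\equiv0$, these are finitely many rays. We do not know whether all data with $a_2(0)=0$ blow up.

Several tools are borrowed. Encoding all singularities of the RH problem in one analytic factor goes back to Zhou \cite{Z} and Bilman and Miller \cite{BM}. The reversal of pole conditions comes from \cite{DKKZ} and was applied to this problem in \cite{RS3}. The kernel in Proposition~\ref{p:dress} is of the type introduced in \cite{IIKS}. The zone around $x=0$ is a relative of the collisionless shock regions of \cite{DVZ,K}.

Section 2 contains the scattering theory, the definition of $\mu$ and the basic RH problem. The theorems are stated and proved in Section 3.

\section{Inverse scattering transform and the Riemann--Hilbert problem}

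\subsection{Direct scattering}
We write $\sigma_j$ for the Pauli matrices, $X^{(j)}$ for the $j$-th column of $X$, and
\[
E_+=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
E_-=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
L_1=I+\frac{A}{2ik}E_+,\quad L_2=I+\frac{A}{2ik}E_-.
\]
With $U=q(x,t)E_--\bar q(-x,t)E_+$, the Lax pair of \eqref{nnls} is
\begin{equation}\label{lax}
\Phi_x+ik\sigma_3\Phi=U\Phi,\qquad
\Phi_t+2ik^2\sigma_3\Phi=\bigl(2kU+i\sigma_3(U_x-U^2)\bigr)\Phi .
\end{equation}
At $t=0$ the first equation has Jost solutions that behave like $L_1e^{-ikx\sigma_3}$ as $x\to-\infty$ and like $L_2e^{-ikx\sigma_3}$ as $x\to+\infty$. Let $\Phi_1(k)$ and $\Phi_2(k)$ be their values at $x=0$. They satisfy $\sigma_1\overline{\Phi_1(-\bar k)}\sigma_1=\Phi_2(k)$, and (see \cite{RS2,RS3})
\[
\Phi_2^{-1}\Phi_1=\begin{pmatrix}a_1&-\tilde b\\ b&a_2\end{pmatrix},\qquad
\tilde b(k)=\overline{b(-\bar k)},\qquad a_j(k)=\overline{a_j(-\bar k)},\qquad a_1a_2+b\tilde b=1 .
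\]

\begin{proposition}\label{p:dir}
Under \eqref{data} the following holds.
\begin{enumerate}
\item The matrices $\Phi_jL_j^{-1}$ are analytic in a strip around $\mathbb R$, with determinant $1$. The functions $\Phi_1^{(1)},\Phi_2^{(2)},a_1$ are analytic in $\mathbb C^+$, and $\Phi_2^{(1)},\Phi_1^{(2)},a_2$ are analytic in $\mathbb C^-$.
\item As $k\to\infty$, $b\to0$ in the strip and $a_j\to1$ in its closed half-plane. Moreover, $a_j-1=O(1/|\Im k|)$ for large $|\Im k|$.
\item As $k\to0$, $a_1=\frac{A^2a_2(0)}{4k^2}+O(k^{-1})$, and both $b$ and $\tilde b$ are $\frac{Aa_2(0)}{2ik}+O(1)$.
\end{enumerate}
\end{proposition}

These properties come from the Neumann series of the Volterra equations, as in \cite{RS2}. The strip is available because $L_je^{-ikx\sigma_3}L_j^{-1}$ is entire and $O((1+|x|)e^{|x\Im k|})$. The bound $O(1/|\Im k|)$ follows from Young's inequality. Item 3 follows from item 1.

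By a \emph{zero} we mean a zero of $a_1$ in $\overline{\mathbb C^+}\setminus\{0\}$ or of $a_2$ in $\overline{\mathbb C^-}\setminus\{0\}$. There are finitely many. Put
\[
r_1=\frac b{a_1},\qquad r_2=\frac{\tilde b}{a_2},\qquad \varrho=1+r_1r_2=\frac1{a_1a_2}.
\]
Let $a=a_1$ and $M_0=(\Phi_1^{(1)}/a_1,\Phi_2^{(2)})$ in $\mathbb C^+$. Let $a=1/a_2$ and $M_0=(\Phi_2^{(1)},\Phi_1^{(2)}/a_2)$ in $\mathbb C^-$. In the strip,
\begin{equation}\label{fact}
\begin{aligned}
M_0&=\Phi_2(I+r_1E_+)=\Phi_1a^{-\sigma_3}(I+r_2\varrho^{-1}E_-),&&\Im k>0,\\
M_0&=\Phi_2(I-r_2E_-)=\Phi_1a^{-\sigma_3}(I-r_1\varrho^{-1}E_+),&&\Im k<0.
\end{aligned}
\end{equation}

For a zero $p\in\mathbb C^\pm$ of multiplicity $m_p$, set $s_p=\pm1$. There is a meromorphic function
\begin{equation}\label{gp}
g_p(k)=c_p(k-p)^{-m_p}\bigl(1+O(k-p)\bigr),\qquad c_p\neq0,
\end{equation}
such that $M_0(I-g_pE_{s_p})$ is analytic at $p$. Indeed, for $p\in\mathbb C^+$ choose an analytic vector $\bu$ with $\det(\bu,\Phi_2^{(2)})=1$ near $p$. Then $\Phi_1^{(1)}/a_1=\bu+g_p\Phi_2^{(2)}$, and $g_p$ has a pole of order exactly $m_p$ because $\Phi_1^{(1)}(p)\ne0$. The case $p\in\mathbb C^-$ is the same. For the point $p=0$ we set
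\[
s_0=-1,\qquad m_0=1,\qquad c_0=\frac A{2i},\qquad g_0=\frac{c_0}k,
\]
so that $\Phi_2(I-g_0E_-)$ is analytic at $0$.

\subsection{The spectral functions $\nu$ and $\delta$}
Call $\xi>0$ \emph{regular} if no zero has real part $-\xi$. For such $\xi$, continue $\ln a_1$ and $\ln a_2$ along the line $\Re k=-\xi$, starting from the value $0$ at its upper and lower end respectively. Define
\begin{gather}
\label{nu}
\nu(\xi)=\frac{\ln a_1(-\xi)+\ln a_2(-\xi)}{2\pi},\qquad \mu(\xi)=\Im\nu(\xi),\\
\label{delta}
\delta(k,\xi)=\exp\left\{\frac1{2\pi i}\int_{-\xi-i\infty}^{-\xi+i\infty}\frac{\ln a(u)}{u-k}\,du\right\},\qquad \Re k>-\xi .
\end{gather}
By Plemelj's formula, $\delta$ extends meromorphically to $\mathbb C\setminus(-\infty,-\xi]$, and to the left of the line the right-hand side of \eqref{delta} equals $a\delta$. Thus $\delta$ is analytic and zero-free to the right of the line, $a\delta$ is analytic and zero-free to the left of it, and both tend to $1$ at infinity.

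If all points of $[\xi,\xi_1]$ are regular, Cauchy's theorem gives
\begin{equation}\label{dloc}
\ln\delta(k,\xi)=\ln\delta(k,\xi_1)-i\int_\xi^{\xi_1}\frac{\nu(u)}{u+k}\,du .
\end{equation}
Integrating by parts we obtain, near $k=-\xi$,
\begin{equation}\label{chi}
\delta=(k+\xi)^{i\nu(\xi)}e^{\chi(k)},\qquad
\chi'(k)=i\int_\xi^{\xi_1}\frac{\nu'(u)}{u+k}\,du+O(1).
\end{equation}
In particular, $\chi$ has a limit $\chi_0$ at $-\xi$, and $\chi-\chi_0=O(|(k+\xi)\ln|k+\xi||)$.

If there are no real zeros, the argument principle gives
\[
\mu(\xi)=\frac1{2\pi}\int_{-\infty}^{-\xi}d\arg(a_1a_2)-\sum_{\Re p<-\xi}s_pm_p .
\]
Hence Assumptions A imply $-\frac32<\mu<\frac12$, with $\mu=-\frac12$ exactly at the points $\omega_j$. In general there is no restriction.

\begin{proposition}\label{p:any}
Fix $\xi>0$. Among the data $q_0=AH+\varphi$ with real $\varphi\in C_c^\infty(0,\infty)$, there are data for which $\xi$ is regular, $b(\pm\xi)\neq0$, and $\mu(\xi)$ is arbitrarily close to any given real number.
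\end{proposition}
\begin{proof}
For these data $U$ is triangular on each half-line. This gives $a_1=1-b^2$ and $a_2=1$, where
\[
b(k)=\tilde b(k)=\frac A{2ik}-\int_0^\infty\varphi(x)e^{2ikx}\,dx .
\]
It suffices to show that the paths $y\mapsto b(-\xi+iy)$ are dense in $C_0([0,\infty);\mathbb C)$. Indeed, we can then approximate a path that avoids $\pm1$, does not start at $0$, and gives any prescribed increment of $\arg(1-b^2)$.

If density fails, the Hahn--Banach theorem gives a finite complex measure $m\neq0$ such that $\Re\int e^{-2x(y+i\xi)}dm(y)=0$ for all $x>0$. The Laplace transform in $x$ shows that the Cauchy transforms of $m$ and $\bar m$, placed on two disjoint half-lines, add up to zero. Each of them is therefore entire, and so $m=0$, a contradiction.
\end{proof}

\subsection{The basic Riemann--Hilbert problem}
Put $\xi=\frac x{4t}$ and $\theta(k)=4k\xi+2k^2$, so that $t\theta=kx+2k^2t$.

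\begin{description}
\item[Basic Riemann--Hilbert Problem:] Given $(x,t)$, find an entire matrix function $Y(k)$ such that
\[
M(k):=Y(k)M_0(k)e^{it\theta(k)\sigma_3}\to I\qquad\text{as }k\to\infty .
\]
\end{description}
By Liouville's theorem $\det Y=1$, and there is at most one solution. Under Assumptions A, the analyticity of $Y$ amounts to the jump, residue and pseudo-residue conditions of \cite{RS3}. We write
\[
\alpha[M]=\lim_{k\to+i\infty}kM_{12}(k),\qquad \beta[M]=\lim_{k\to+i\infty}kM_{21}(k).
\]

The contraction argument of \cite{T}, applied to $q$ minus a smooth step, gives a unique maximal solution of \eqref{ivp} with $q-AH\in C([0,T_*);L^2)\cap L^4_{\rm loc}([0,T_*);L^\infty)$. It depends continuously on the data and preserves Schwartz perturbations of a smooth step. If $T_*<\infty$, then $\|q(\cdot,t)-AH\|_{L^2}\to\infty$ as $t\to T_*$. We call it the local solution.

\begin{proposition}\label{p:sol}
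For each $t>0$ the basic problem is solvable for all real $x$ outside a discrete set. The set of solvability is open and symmetric in $x$, and on it
\begin{equation}\label{rec}
q(x,t)=2i\alpha[M],\qquad \bar q(-x,t)=2i\beta[M]
\end{equation}
define a smooth solution of \eqref{nnls}. If the problem is not solvable at $(x_0,t)$, then $q(\cdot,t)$ has a pole at $x_0$ or at $-x_0$. For $t<T_*$ the problem is solvable for all $x$, and $q$ is the local solution.
\end{proposition}
\begin{proof}
Fix a large $\xi_1$, let $\delta=\delta(\cdot,\xi_1)$, and take a disc containing $0$, $-\xi_1$ and all zeros. Define a new unknown to be $Y$ in the disc. Outside the disc let it be $Y\Phi_2\delta^{-\sigma_3}e^{it\theta\sigma_3}$ and $Y\Phi_1(a\delta)^{-\sigma_3}e^{it\theta\sigma_3}$ in the right and left parts of a thin strip around $\mathbb R$, and $M\delta^{-\sigma_3}$ elsewhere. By \eqref{fact}, the jumps on the four half-lines are $I+O(e^{-ct|k|})$. All jumps are analytic, have determinant $1$ and are consistent at the junctions. They are smooth in $t$, holomorphic in $x$ near $\mathbb R$, and continuous in $q_0$. Such a problem is equivalent to a Fredholm equation of index zero \cite{Z}, whose operator is invertible exactly when the problem is solvable. So solvability is an open condition, and the solution inherits these properties.

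Liouville's theorem, applied to $Y_xY^{-1}$ and $Y_tY^{-1}$, shows that $Y$ solves \eqref{lax} with $U=2i\alpha[M]E_--2i\beta[M]E_+$. Since $\sigma_1\overline{M_0(-\bar k)}\sigma_1=M_0a^{\sigma_3}$, uniqueness gives $Y(x,t,k)=\sigma_1\overline{Y(-x,t,-\bar k)}\sigma_1$. Hence the two formulas \eqref{rec} agree, and \eqref{nnls} holds.

For fixed $t$ the problem is solvable when $x$ is large. To see this, take $K$ so large that $r_1,r_2$ are small near $(-\infty,-K]$. Replace $M$ by $Y\Phi_2e^{it\theta\sigma_3}$ in a lens around $(-K,\infty)$, replace the non-real poles by jumps on small circles, and multiply by $L_2^{-1}$ on the right to remove the pole at $0$. As $x\to+\infty$ all jumps become uniformly close to $I$.

By the analytic Fredholm theorem, the solution is meromorphic in $x$. At a point $x_0$ of non-solvability it has a pole, and so does $Y(\cdot,t,k)$ for some $k$. By the first equation in \eqref{lax}, $U$ cannot then be integrable near $x_0$.

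Finally, let $q_0$ be smooth and equal to $AH$ outside a compact set. The matrix built like $M_0$ from the Jost solutions at $(x,t)$ solves both equations \eqref{lax}. After multiplication by $e^{it\theta\sigma_3}$ it tends to $I$ and satisfies \eqref{rec} with the local solution \cite{RS2}. So the fundamental solution of \eqref{lax} that equals $I$ at $(0,0)$, which is entire in $k$, solves the basic problem. General data are limits of such data. By continuity, \eqref{rec} equals the local solution almost everywhere for each $t<T_*$. It is then locally square integrable and has no poles.
\end{proof}

From now on $q$ denotes the function \eqref{rec}. By \eqref{rec} it is enough to consider $x\ge0$.

\section{The long-time asymptotics}

We use the small-norm theorem \cite{DZ} in the following form. If a jump $J$ has $J-I$ small in $L^1\cap L^\infty$, then the normalized RH problem is solvable, and its solution is $I+\frac1{2\pi i}\int\frac{J(u)-I}{u-k}du$ up to $O(\|J-I\|^2_{L^2})$ divided by the distance from $k$ to the contour. The notation $f\asymp g$ means $f=O(g)$ and $g=O(f)$.

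\subsection{Jump factorizations and deformations}\label{s:def}
Fix $\xi_*>0$ with $a_1a_2(-\xi_*)\ne0$, and let $\xi$ be close to $\xi_*$. Let $\cZ$ consist of $0$ and the zeros with real part $-\xi_*$. If there are such zeros, we continue $\nu$ analytically from $\xi>\xi_*$ and define $\delta$ by \eqref{dloc}, with $\xi_1$ slightly larger than $\xi_*$. In all cases $\delta$ is analytic and nonzero at the points of $\cZ$.

Let the curves $\gamma_1,\dots,\gamma_4$ leave $-\xi$ at the angles $\frac{3\pi}4,\frac\pi4,-\frac\pi4,-\frac{3\pi}4$ and become horizontal at $|\Im k|=\eta$. Here $\eta$ is small and fixed, and the curves are oriented from left to right. Put
\begin{equation}\label{tM}
\tilde M=\begin{cases}
Y\Phi_2e^{it\theta\sigma_3}&\text{between $\gamma_2$ and $\gamma_3$},\\
Y\Phi_1a^{-\sigma_3}e^{it\theta\sigma_3}&\text{between $\gamma_1$ and $\gamma_4$},\\
M&\text{elsewhere.}
\end{cases}
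\end{equation}
By \eqref{fact} and \eqref{gp}, the basic problem is equivalent to the following conditions.
\begin{enumerate}[(a)]
\item $\hat M=\tilde M\delta^{-\sigma_3}$ is analytic off the four curves, except at $0$ and at the non-real zeros, and $\hat M\to I$ at infinity. The function $\tilde M$ is bounded near $-\xi$.
\item $\tilde M_+=\tilde M_-J$, where on $\gamma_1,\dots,\gamma_4$ the matrix $J-I$ equals, respectively,
\[
r_2\varrho^{-1}e^{-2it\theta}E_-,\qquad r_1e^{2it\theta}E_+,\qquad r_2e^{-2it\theta}E_-,\qquad r_1\varrho^{-1}e^{2it\theta}E_+ .
\]
\item $\tilde M(I-g_pe^{2is_pt\theta}E_{s_p})$ is analytic at $p$, for $p=0$ and for each non-real zero $p$.
\end{enumerate}
Real zeros impose no condition, because $\Phi_2\delta^{-\sigma_3}$ and $\Phi_1(a\delta)^{-\sigma_3}$ are regular at them.

The zeros $p\notin\cZ$ are negligible. Put $s=s_p$ and $\hat g=g_p\delta^{-2s}e^{2ist\theta}$. If $\Re p>-\xi_*$, condition (c) says that $\hat M(I-\hat gE_s)$ is analytic at $p$. If $\Re p<-\xi_*$, then $\delta^s$ has a pole of order $m_p$, and (c) is equivalent to the analyticity of $\hat M(I-\hat g^{-1}E_{-s})$. For $s=1$ this follows from the identity
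\[
\begin{pmatrix}1&0\\g&1\end{pmatrix}\delta^{-\sigma_3}
=\begin{pmatrix}1/\delta&-\delta/g\\ g/\delta&0\end{pmatrix}
\begin{pmatrix}1&\delta^2/g\\0&1\end{pmatrix},\qquad g=g_pe^{2it\theta},
\]
whose first factor on the right is analytic at $p$. The case $s=-1$ is symmetric. Since $|e^{2it\theta}|=e^{-8t\Im k(\Re k+\xi)}$, in either case (c) can be replaced by a jump $I+O(e^{-ct})$ on a small circle. We always do so.

To treat the points of $\cZ$ we introduce a family of auxiliary problems. Let $\zeta=(\zeta_1,\dots,\zeta_l)$ be a list, of bounded length, of points in small fixed discs around the points of $\cZ$. A point $\zeta_i$ near $p$ carries the sign $s_i=s_p$. Put
\begin{equation}\label{dz}
n=\sum_i s_i,\qquad B(k)=\prod_i(k-\zeta_i)^{s_i},\qquad \delta_\zeta=\delta\,\frac{(k+\xi)^n}{B(k)} .
\end{equation}
Let $N_\zeta=\hat N_\zeta\delta_\zeta^{\sigma_3}$ satisfy the conditions (a)--(c) imposed on $\tilde M$, with two changes: $\delta$ is replaced by $\delta_\zeta$, and in the discs around $\cZ$ we require, instead of (c), that $\hat N_\zeta$ be analytic. There is at most one solution. For the empty list we write $N$. Let $\cD$ be the union of these discs and a ray $i[K,\infty)$ with large $K$.

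With $r_j=r_j(-\xi)$, define
\begin{gather}
\nonumber
\mathsf a(\nu)=\frac{\sqrt{2\pi}\,e^{-\pi\nu/2-\pi i/4}}{r_1\Gamma(-i\nu)},\qquad
\mathsf b(\nu)=\frac{\sqrt{2\pi}\,e^{-\pi\nu/2-3\pi i/4}}{r_2\Gamma(i\nu)},\\
\label{ab}
\alpha_n=\frac{\mathsf a(\nu-in)\,e^{2\chi_0+4it\xi^2}}{(8t)^{1/2+n+i\nu}},\qquad
\beta_n=\frac{\mathsf b(\nu-in)\,e^{-2\chi_0-4it\xi^2}}{(8t)^{1/2-n-i\nu}} .
\end{gather}
Since $r_1r_2=e^{-2\pi\nu}-1$, these quantities extend continuously to the points where $\nu=in$. The reflection formula for $\Gamma$ gives $\mathsf a(\nu)\mathsf b(\nu)=\nu$, and also $\alpha_{n-1}\beta_n=1$ when $r_1r_2\ne0$.

\begin{proposition}\label{p:pc}
Suppose that $r_1r_2(-\xi_*)\ne0$ or $\nu(\xi_*)=in$. Then $N_\zeta$ exists for large $t$. Uniformly in $\xi$, $\zeta$ and $k\in\cD$,
\begin{equation}\label{pc}
\hat N_\zeta=I+\frac1{k+\xi}\left[
\begin{pmatrix}0&\alpha_nB^{-2}(-\xi)\\ \beta_nB^2(-\xi)&0\end{pmatrix}
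+\frac{\ln t}t\begin{pmatrix}O(1)&O(t^{\mu-n})\\O(t^{n-\mu})&O(1)\end{pmatrix}\right].
\end{equation}
\end{proposition}
\begin{proof}
Write $\nu$ for $\nu-in$, and let $z=\sqrt{8t}(k+\xi)$. We use the parabolic cylinder model \cite{I,RS1},
\[
\Psi(z)=\begin{pmatrix}
\varpi_1^{-i\nu}D_{i\nu}(\varpi_1z)&\mathsf a\,\varpi_2^{1+i\nu}D_{-i\nu-1}(\varpi_2z)\\
\mathsf b\,\varpi_1^{1-i\nu}D_{i\nu-1}(\varpi_1z)&\varpi_2^{i\nu}D_{-i\nu}(\varpi_2z)
\end{pmatrix},
\]
where $(\varpi_1,\varpi_2)=(e^{-3\pi i/4},e^{-\pi i/4})$ in $\mathbb C^+$ and $(e^{\pi i/4},e^{3\pi i/4})$ in $\mathbb C^-$. In both half-planes $\Psi'=i(-\frac z2\sigma_3+\mathsf aE_--\mathsf bE_+)\Psi$. Evaluation at $z=0$, with $D_c(0)=2^{c/2}\sqrt\pi/\Gamma(\frac{1-c}2)$, gives $\Psi_-^{-1}\Psi_+=\left(\begin{smallmatrix}1+r_1r_2&r_2\\r_1&1\end{smallmatrix}\right)$. Nothing here restricts $\Im\nu$.

Let $\tilde\Psi$ be obtained from $\Psi$ by the triangular factors used in \eqref{tM}, frozen at $-\xi$ and without exponentials. Every column of $\tilde\Psi$ is a multiple of a column of $\Psi_\pm$ with $|\arg(\varpi_jz)|\le\pi/2$. Hence, uniformly as $z\to\infty$,
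\[
P(z):=\tilde\Psi(z)z^{-i\nu\sigma_3}e^{iz^2\sigma_3/4}=I+\frac{\mathsf aE_-+\mathsf bE_+}z+O(z^{-2}).
\]
We now conjugate the \emph{whole} problem by
\[
\Lambda=\bigl((8t)^{-i\nu/2}e^{\chi_0+2it\xi^2}/B(-\xi)\bigr)^{\sigma_3}.
\]
That is, we put $\cE=\Lambda^{-1}\hat N_\zeta\Lambda P^{-1}$ in a small fixed disc around $-\xi$, and $\cE=\Lambda^{-1}\hat N_\zeta\Lambda$ outside it. The condition at $-\xi$ says that $\cE$ is bounded there.

On the clockwise boundary of the disc, the jump of $\cE$ is $P=I+O(t^{-1/2})$. Outside the disc the jumps remain exponentially close to $I$, because $\Lambda^{\pm1}=t^{O(1)}$. On $\gamma_j$ inside the disc, by \eqref{chi}, the jump is
\[
I+O\bigl(|(k+\xi)\ln|k+\xi||\bigr)\,\tilde\Psi E_\pm\tilde\Psi^{-1}.
\]
The last matrix is quadratic in the column of $\tilde\Psi$ that has no jump on $\gamma_j$. This column is $O(e^{-|z|^2/5})$, also near $z=0$. So this part of the jump is $I+O(t^{-1/2}\ln t)$ in $L^\infty$ and $I+O(t^{-1}\ln t)$ in $L^1$. The small-norm theorem gives, on $\cD$,
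\[
\cE=I+\frac{\mathsf aE_-+\mathsf bE_+}{\sqrt{8t}(k+\xi)}+O\Bigl(\frac{\ln t}{t|k+\xi|}\Bigr),
\]
which is \eqref{pc}.
\end{proof}

Write $\doteq$ for equality of each entry up to a factor $1+O(\varepsilon)$. If $r_1r_2(-\xi_*)\neq0$, then \eqref{pc} implies, with $\varepsilon=t^{-1/2}\ln t$,
\begin{equation}\label{lad}
\hat N_\zeta(k)\doteq\begin{pmatrix}1&\dfrac{\alpha_n}{B^{2}(-\xi)(k+\xi)}\\[2mm]
\dfrac{B^2(-\xi)}{\alpha_{n-1}(k+\xi)}&1\end{pmatrix},\qquad k\in\cD .
\end{equation}

Next we restore the conditions at $\cZ$. Near $p\in\cZ$ let $\bv=N^{(2)}$ if $s_p=1$ and $\bv=N^{(1)}$ if $s_p=-1$. Put $\bv^\perp=(-v_2,v_1)$ and $f=-s_pg_pe^{2is_pt\theta}$. Let $\oint$ denote integration over small circles around the points of $\cZ$, divided by $2\pi i$. Define
\[
\cG(k,k')=\frac{\det(\bv(k),\bv(k'))}{k-k'},\qquad
(\mathcal Ku)(k)=\oint\cG(k,k')f(k')u(k')\,dk' .
\]
The kernel $\cG$ is analytic and symmetric, and $\mathcal K$ has finite rank.

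\begin{proposition}\label{p:dress}
Suppose that $N$ exists. The basic problem is solvable if and only if $\tau_0:=\det(1+\mathcal K)\ne0$. In that case $\tilde M=QN$, where, outside the circles,
\begin{equation}\label{Q}
Q(k)=I+\oint\frac{f(k')\bu(k')\bv^\perp(k')}{k-k'}\,dk',\qquad (1+\mathcal K)\bu=\bv .
\end{equation}
\end{proposition}
\begin{proof}
We have $NE_{s_p}N^{-1}=-s_p\bv\bv^\perp$. So (a)--(c) say that $Q=\tilde MN^{-1}$ is rational with poles in $\cZ$, that $Q(\infty)=I$, and that $Q(I-f\bv\bv^\perp)$ is analytic at $\cZ$. Since $\bv^\perp\bv=0$, the vector $\bu=Q\bv$ is then analytic, and $Q$ has the principal parts of $f\bu\bv^\perp$. This is the first formula in \eqref{Q}. Multiplying it by $\bv(k)$ gives the second. The steps are reversible, so solutions $\bu$ correspond one-to-one to solutions of the basic problem. The latter has at most one, which gives the criterion.
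\end{proof}

\subsection{Asymptotics along rays}

\begin{theorem}\label{th1}
Let $q_0$ satisfy \eqref{data}. Let $\xi=\frac x{4t}$ range over a compact set of regular points, at each of which $b(\xi)b(-\xi)\neq0$ or $\mu(\xi)\in\{0,-1\}$. Put $c=\frac A{2i}\delta^2(0,\xi)$. Then the following holds uniformly as $t\to\infty$.
\begin{enumerate}[(i)]
\item If $\mu\ge-\frac12$, there is a function $\tau=1+c\beta_0\xi^{-2}+O(t^{-1-\mu}\ln t)$ such that the basic problem is solvable exactly when $\tau\ne0$, and then
\begin{align*}
q(x,t)&=\frac{2ic+O(t^{-1}\ln t)}{\tau}+2i\alpha_0+O(t^{-1+\mu}\ln t),\\
\bar q(-x,t)&=\frac{2i\beta_0+O(t^{-1-\mu}\ln t)}{\tau}.
\end{align*}
\item If $\mu\le-\frac12$, the same holds with $q(x,t)$ and $\bar q(-x,t)$ interchanged and with $(\alpha_0,\beta_0,c,\mu)$ replaced by $(\xi^{-2}\beta_{-1},\ \xi^2\alpha_{-1},\ \xi^2/c,\ -1-\mu)$.
\end{enumerate}
In particular, on such a ray with $\mu\ne-\frac12$ the solution is finite for all large $t$, and it behaves as follows:
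\[
\begin{array}{c|c|c}
&q(x,t)&\bar q(-x,t)\\ \hline
\mu>1/2&\text{modulus}\asymp t^{\mu-1/2}&O(t^{-\mu-1/2})\\
-1/2<\mu<1/2&A\delta^2(0,\xi)+o(1)&O(t^{-\mu-1/2})\\
-3/2<\mu<-1/2&O(t^{\mu+1/2})&-4\xi^2/(A\delta^2(0,\xi))+o(1)\\
\mu<-3/2&O(t^{\mu+1/2})&\text{modulus}\asymp t^{-\mu-3/2}
\end{array}
\]
\end{theorem}
\begin{proof}
Here $\cZ=\{0\}$, and (c) reads $\operatorname{Res}_0\hat M^{(2)}=c\hat M^{(1)}(0)$. Let $\hat\bv=\hat N^{(1)}$. By Proposition~\ref{p:dress}, the problem is solvable exactly when $\tau=1+c\det(\hat\bv'(0),\hat\bv(0))$ is nonzero, and then
\[
\alpha[M]=\alpha[N]+c\,\hat v_1^2(0)/\tau,\qquad \beta[M]=\beta[N]-c\,\hat v_2^2(0)/\tau .
\]
Insert \eqref{pc} with $n=0$, using Cauchy's estimate for $\hat\bv'$. In $\tau\beta[N]-c\hat v_2^2(0)$ the terms $c\beta_0^2\xi^{-2}$ cancel. They leave an error $O(t^{-3/2-2\mu}\ln t)$, which is $O(t^{-1-\mu}\ln t)$ for $\mu\ge-\frac12$. This proves (i).

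For (ii) take the list $\zeta=(0)$, so that $n=-1$, $B=1/k$ and $\delta_\zeta=k\delta/(k+\xi)$. The matrix $\tilde M\delta_\zeta^{-\sigma_3}$ has its pole at $0$ in the first column, with residue $\xi^2/c$ times the second column. After conjugation by $\sigma_1$, the same computation applies with $\hat N_\zeta$ in place of $\hat N$.
\end{proof}

\begin{remark}
If $b(\xi)b(-\xi)=0$, then $\mu(\xi)$ is an integer. Also $\mu\to0$ as $\xi\to\infty$, and $kb(k)$ is analytic on $\mathbb R$. Hence for $b\not\equiv0$ Theorem~\ref{th1} omits only finitely many rays. Under Assumptions A it applies at every regular $\xi$, including $\xi=\omega_j$. The middle rows of the table are then the sectors of \cite{RS3}, the products in \cite{RS3} being absorbed into $\delta$. By Proposition~\ref{p:any}, the first and the last row occur with arbitrarily large exponents.
\end{remark}

\subsection{Deformations near $x=0$}\label{s:cen}
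Now let $\xi_*=0$ and $a_2(0)\neq0$, and let $\cZ$ be the set of imaginary zeros, without $0$. The number $a_2(0)$ is real. So by Proposition~\ref{p:dir},
\begin{equation}\label{nu0}
\nu(u)=-\frac1\pi\ln u+\nu_{\rm reg}(u),\qquad \nu_{\rm reg}\text{ analytic at }0,\qquad \mu_0:=\Im\nu_{\rm reg}(0)\in\mathbb Z .
\end{equation}
As $\nu$ is unbounded, we replace the stationary point by an interval $[-\xi-h,-\xi+h]$. For small $\xi\ge0$ and large $t$, define $\lambda$, $h$, $\xi'$ and the variable $z$ by
\begin{equation}\label{lam}
h=\sqrt{\frac\lambda{2t}},\qquad \xi'=\xi+h=e^{-\pi\lambda},\qquad k=-\xi+hz .
\end{equation}
By monotonicity $\lambda$ is unique, and $\lambda\asymp\min(\ln t,|\ln\xi|)$. The point $k=0$ corresponds to $z_0=\xi/h\ge0$. In this zone $\nu$, $\delta$ and $\chi$ are taken at $\xi'$, and $k+\xi$ in \eqref{dz} is replaced by $k+\xi'$. Note that $\nu=\lambda+O(1)$.

On $\mathbb C\setminus(-\infty,1]$, with the branches that are positive for $z>1$, put
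\[
\phi=\ln\bigl(z+\sqrt{z^2-1}\bigr),\qquad \psi=z\sqrt{z^2-1}-\phi,\qquad y=(3\lambda\psi/2)^{2/3}.
\]
The function $y$ is needed only near $z=1$ and on $z\ge0$, where it is analytic. Let $\langle F\rangle=\frac1\pi\int_{-1}^1F(u)(1-u^2)^{-1/2}du$, and define
\begin{gather*}
\cL(z)=\ln\bigl(kr_2(k)\bigr)+2\chi(k),\qquad
G=(h/2)^{2i\nu}\exp\bigl\{\langle\cL\rangle+4it\xi^2-i\lambda\bigr\},\\
\Omega_j(z)=(j+i\nu-i\lambda)\phi(z)+\frac{\sqrt{z^2-1}}2\left\langle\frac{\cL(z)-\cL(u)}{z-u}\right\rangle,\qquad
\varsigma_j=\Omega_j-\frac\phi2 .
\end{gather*}
In place of \eqref{ab} we now set, with all functions evaluated at $z_0-i0$,
\begin{equation}\label{acen}
\cA_j=\Ai(-y)\cosh\varsigma_j-iy^{-1/2}\Ai'(-y)\sinh\varsigma_j,\qquad
\alpha_j=-iG\Bigl(\frac h2\Bigr)^{2j}\frac{\cA_{j+1}}{\cA_j}.
\end{equation}

In \eqref{tM} let $\gamma_1,\gamma_4$ start at $z=-1$ and $\gamma_2,\gamma_3$ at $z=1$. On $-1<z<1$ the original jump $(I+r_2e^{-2it\theta}E_-)(I+r_1e^{2it\theta}E_+)$ remains. Since $a_2(0)\ne0$, the restriction of $M_0$ to $\mathbb C^-$ is analytic at $0$. So, wherever $z_0$ lies, the condition at $0$ is:
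\begin{equation}\label{c0}
\text{$\tilde M$ continues analytically to $k=0$ from the region below the contour.}
\end{equation}
We impose \eqref{c0} on the auxiliary solutions $N_\zeta$ as well. Proposition~\ref{p:dress} then holds without change.

\begin{proposition}\label{p:cen}
For small $\xi\ge0$ and large $t$ the numbers $\cA_j$ are nonzero, $N_\zeta$ exists, and \eqref{lad} holds uniformly with $\alpha_j$ from \eqref{acen} and $\varepsilon=\lambda^{-2/3}$.
\end{proposition}
\begin{proof}
\emph{Step 1: scalar estimates.} By \eqref{chi} and \eqref{nu0}, for $|k|\le3\eta$,
\begin{equation}\label{Lp}
\cL'(z)=\frac{2h}{\pi i}\,\frac{\ln(1+k/\xi')}{k}+O\bigl(h+h|\ln|k+\xi'||\bigr)=O\bigl(1+|\ln|z+1||\bigr).
\end{equation}
The second bound uses $1+k/\xi'=(z+1)h/\xi'$ and $h\le\xi'$. It follows that $\Omega_j=O(1+|z|^{3/2})$, and that $\varsigma_j=O(|\phi|)$ for $0\le z\le2$. On this interval $|\phi|\asymp\lambda^{-1/3}|y|^{1/2}$. We claim that
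\begin{equation}\label{ratio}
|\cA_{j+1}/\cA_j|^{\pm1}\le C\lambda^{1/3}(1+z_0).
\end{equation}

If $z_0\le1$, then $y^{1/2}=-i|y|^{1/2}$. The function $\Ai'(u)/\Ai(u)+\sqrt u$ is bounded for $u\ge0$. Therefore $\cA_j=\Ai(-y)(e^{-\varsigma_j}+O(\lambda^{-1/3}))$, which gives \eqref{ratio}.

Let $z_0>1$. The first term in \eqref{Lp} is purely imaginary for real $z>-1$. The mean of the second over $[u,z_0]$ is $O(h\lambda)$. Also
\begin{equation}\label{hw}
h|z_0^2-1|^{1/2}\le C\xi'\min(1,|\phi|)\qquad\text{for all }z_0\ge0 .
\end{equation}
Hence $\Re\varsigma_j=(j-\mu_0-\frac12+O(\lambda\xi'))\phi$. As $\mu_0$ is an integer, $|\Re\varsigma_j|\ge\phi/4$. Write $\Ai(-y)=\rho\cos\omega$ and $y^{-1/2}\Ai'(-y)=\rho\sin\omega$ with $\rho>0$. Then
\[
\cA_j=\rho\cosh(\varsigma_j-i\omega),\qquad
\rho\sinh|\Re\varsigma_j|\le|\cA_j|\le\rho\cosh\Re\varsigma_j .
\]
For $z_0\ge2$ this gives \eqref{ratio}, since $\varsigma_{j+1}-\varsigma_j=\phi$. For $1<z_0\le2$ we use $|\Ai(-y)|\le C\rho y^{1/2}$ to get $\rho\phi/4\le|\cA_j|\le C\lambda^{1/3}\rho\phi$. This proves the claim.

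The same formulas show that $\cA_j$ changes only by a factor $1+O(\varepsilon)$ under either of two operations. The first is a change of $\varsigma_j$ by $O(\varepsilon\min(1,|\phi|))$. The second, for $z_0$ at a fixed distance from $1$, is the replacement of $\Ai$ and $\Ai'$ by their leading asymptotics.

\emph{Step 2: a problem that is regular at $0$.} From here on replace $\cL$ by $\cL-2\ln B$. This multiplies $G$ by $B^{-2}(-\xi)(1+O(h))$ and changes $\cL'$ by $O(h)$. By \eqref{hw} and Step 1, it changes $\cA_j$ by a factor $1+O(\varepsilon)$. For $j\in\{n-1,n\}$ put $G_j=G(h/2)^{2j}$ and $d=\delta\,(k+\xi')^jB^{-1}e^{S}$, where
\[
S=i\lambda\Bigl(z^2-\frac12-z\sqrt{z^2-1}\Bigr)+(j+i\nu)\bigl(\phi-\ln(2z+2)\bigr)
+\frac{\langle\cL\rangle}2-\frac{\sqrt{z^2-1}}2\Bigl\langle\frac{\cL(u)}{z-u}\Bigr\rangle .
\]
The function $S$ is analytic off $[-1,1]$ and is $O(\lambda/|z|)$ at infinity. Since $2it\theta=2i\lambda z^2-4it\xi^2$, substitution gives
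\[
kr_2\,d^2e^{-2it\theta}=G_je^{-2\vartheta},\qquad \vartheta:=i\lambda\psi-\Omega_j .
\]

Let $N^{\rm reg}$ solve the deformed problem with $(r_1,r_2,g_p)$ replaced by $(r_1/k,\,kr_2,\,k^{-s_p}g_p)$ and with no singularity at $0$. We require that
\[
X=G_j^{-\sigma_3/2}N^{\rm reg}d^{-\sigma_3}G_j^{\sigma_3/2}
\]
tend to $I$ at infinity and be analytic in the discs around $\cZ$. On the horizontal parts of the contour and on the small circles, the jumps of $X$ are $I+O(e^{-ct|k|})$, because $G_j^{\pm1}=\exp O(\ln^2t)$. On the rest they are $e^{-\vartheta_-\sigma_3}Je^{\vartheta_+\sigma_3}$, where on $\gamma_1,\dots,\gamma_4$ and $(-1,1)$ the matrix $J$ equals, respectively,
\begin{equation}\label{Jc}
I+\frac{E_-}\varrho,\quad I+(\varrho-1)E_+,\quad I+E_-,\quad I+\frac{\varrho-1}\varrho E_+,\quad
\begin{pmatrix}\varrho&1\\\varrho-1&1\end{pmatrix}.
\end{equation}

Here $|\varrho|\asymp|k|^2$. So $\varrho=O(e^{-2\pi\lambda})$ for bounded $z$, and $|\varrho|\ge ce^{-2\pi\lambda}$ on $\gamma_1$ and $\gamma_4$. Since $\psi'=2\sqrt{z^2-1}$, we have $\pm\Im\psi\ge c|z-1|^{3/2}$ on $\gamma_2$ and $\gamma_3$ respectively. The identity $\psi(-z)=\psi(z)\pm i\pi$ for $z\in\mathbb C^\pm$ transfers this to $\gamma_4$ and $\gamma_1$. On $(-1,1)$,
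\[
\vartheta_+=-\vartheta_-=2\lambda\int_z^1\sqrt{1-u^2}\,du+O(1).
\]
Consequently, outside small fixed discs around $\pm1$, the jump of $X$ is within $O(e^{-c\lambda})$, in $L^1\cap L^\infty$, of $E_--E_+$ on $(-1,1)$ and of $I$ elsewhere. The limiting problem is solved by
\[
P^\infty=(1-e^{-2\phi})^{-1/2}\begin{pmatrix}1&ie^{-\phi}\\-ie^{-\phi}&1\end{pmatrix}.
\]

\emph{Step 3: the endpoints.} Let $F_\pm(y)=\sqrt\pi(\Ai(-y)\mp i\Bi(-y))$. These functions behave like $y^{-1/4}e^{\pm i(\lambda\psi-\pi/4)}$ as $y\to+\infty$. Put
\[
\bF_\pm=\mathsf K\binom{F_\pm}{F_\pm'},\qquad
\mathsf K=\frac12\begin{pmatrix}-e^{-\pi i/4}&0\\0&e^{\pi i/4}\end{pmatrix}
\begin{pmatrix}1&i\\1&-i\end{pmatrix}y^{\sigma_3/4}.
\]
Near $z=1$ let $P=P^\infty e^{\Omega_j\sigma_3}\bF e^{\vartheta\sigma_3}$. In the lower, right and upper sector the matrix $\bF$ equals, respectively,
\[
(-\bF_-,\ \bF_++\bF_-),\qquad(-\bF_-,\ \bF_+),\qquad(-\bF_-+(\varrho-1)\bF_+,\ \bF_+).
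\]
On $z<1$ we have $\mathsf K_+=(E_+-E_-)\mathsf K_-$ and $\Omega_{j+}=-\Omega_{j-}$. So $P^\infty e^{\Omega_j\sigma_3}\mathsf K$ has no jump. It is $O(|z-1|^{-1/2})$, hence analytic. Thus $P$ has exactly the jumps of $X$. The asymptotics of the Airy functions give $P=(I+O(\lambda^{-1}))P^\infty$ on the boundary of the disc. The term containing $\varrho$ is exponentially small there if the disc is small.

Near $z=-1$ put $\tilde\vartheta=\vartheta\mp\pi(\nu(-k)-ij)$ in $\mathbb C^\pm$, with $\nu(-k)$ given by \eqref{nu0}. By \eqref{dloc}, $\tilde\vartheta$ has no jump on $z<-1$. Also $\tilde\vartheta_+=-\tilde\vartheta_-$ on $z>-1$, and $\tilde\vartheta(z)=i\lambda\psi(-z)+O(1)$. By \eqref{Jc}, the matrix $\sigma_3X(-z)\sigma_3$ has near $z=1$ the jumps just treated, with $\tilde\vartheta(-z)$ in place of $\vartheta(z)$ and $\varrho$ evaluated at $-z$. Since $\sigma_3P^\infty(-z)\sigma_3=P^\infty(z)$, the same construction applies.

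Let $\cE=XP^{-1}$ in the two discs and $\cE=X(P^\infty)^{-1}$ elsewhere. By the small-norm theorem, $X$ exists and
\begin{equation}\label{Ec}
\cE=I+O\bigl(\lambda^{-1}(1+|z|)^{-1}\bigr)\qquad\text{for }k\in\cD\text{ and for }z=z_0-i0 .
\end{equation}
For the last point note that the jumps are analytic, so the contour can be moved away from $z_0$.

\emph{Step 4: the condition at $0$.} Let $\mathbf w$ be the value at $k=0$ of the second column of $N^{\rm reg}$, continued from below the contour. If $z_0$ lies in the disc around $1$, then $G_j^{-\sigma_3/2}\mathbf w$ is proportional to
\[
\cE P^\infty e^{\Omega_j\sigma_3}(\bF_++\bF_-),\qquad\text{and so to}\qquad \cE\binom{i\cA_{j+1}}{\cA_j}.
\]
Outside the disc, $\bF_++\bF_-$ is replaced by its leading asymptotics. This is $(0,e^{i\lambda\psi})^T$ for $z_0<1$ and $(-e^{-i\lambda\psi},e^{i\lambda\psi})^T$ for $z_0>1$. In all cases Step 1 and \eqref{Ec} give
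\[
\hat\alpha_j:=-w_1/w_2\doteq-iG_j\cA_{j+1}/\cA_j\doteq\alpha_jB^{-2}(-\xi).
\]

The row $\mathbf y_j=(1,\hat\alpha_j)N^{\rm reg}\operatorname{diag}(1,1/k)$ has the jumps of $\tilde M$. It satisfies \eqref{c0} because $(1,\hat\alpha_j)\mathbf w=0$. On $\cD$ we have $X=I+O(h/|k|)$ and $S=O(\lambda h)$. By \eqref{ratio}, $h|\hat\alpha_j/G_j|^{\pm1}\le C\lambda^{1/3}\xi'$. Hence $\mathbf y_j\doteq(d,\ \hat\alpha_j/(kd))$ on $\cD$, and the error factors tend to $1$ at infinity. The matrix with rows $\mathbf y_n$ and $\mathbf y_{n-1}/\hat\alpha_{n-1}$ is therefore $N_\zeta$, and it satisfies \eqref{lad}.
\end{proof}

\subsection{Asymptotics in the transition zones}
We consider two cases together.
\begin{description}
\item[Case I:] $\xi_*>0$ and $(a_1a_2b\tilde b)(-\xi_*)\ne0$. The objects $\cZ$, $\delta$, $\alpha_n$ are those of Section~\ref{s:def}, and $\varepsilon=t^{-1/2}\ln t$.
\item[Case II:] $\xi_*=0$ and $a_2(0)\ne0$. They are those of Section~\ref{s:cen}, and $\varepsilon=\lambda^{-2/3}$.
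\end{description}
Define $\Pi_n$, $n\in\mathbb Z$, by $\Pi_0=1$ and $\Pi_{n+1}=\alpha_n\Pi_n$. Put
\[
\Delta_{m,l}=(-1)^{l(l-1)/2}\prod_{i=0}^{l-1}\frac{i!}{(m-l+i)!}.
\]
For a multi-index $\mathbf l=(l_p)_{p\in\cZ}$ with $0\le l_p\le m_p$, let $n=\sum s_pl_p$ and
\begin{multline}\label{T}
T_{\mathbf l,j}=\Pi_{n+j}\prod_{\{p,p'\}}(p-p')^{2s_ps_{p'}l_pl_{p'}}\\
\times\prod_{p\in\cZ}\Delta_{m_p,l_p}\,c_p^{\,l_p}\,\bigl(8is_pt(p+\xi)\bigr)^{l_p(m_p-l_p)}
\left(\frac{e^{it\theta(p)}}{\delta(p)(p+\xi)^{n+j}}\right)^{2s_pl_p}.
\end{multline}
The first product runs over unordered pairs of distinct points of $\cZ$.

\begin{theorem}\label{th2}
Let $q_0$ satisfy \eqref{data}. In Cases I and II, uniformly for $\xi\ge0$ in a neighborhood of $\xi_*$ and for large $t$, there are functions
\begin{equation}\label{tau}
\tau_j=\sum_{\mathbf l}T_{\mathbf l,j}\bigl(1+O(\varepsilon)\bigr),\qquad j=-1,0,1,
\end{equation}
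such that the basic problem is solvable exactly when $\tau_0\ne0$, and then
\[
q(x,t)=2i\,\frac{\tau_1}{\tau_0},\qquad \bar q(-x,t)=2i\,\frac{\tau_{-1}}{\tau_0}.
\]
\end{theorem}
\begin{proof}
By \eqref{Q}, $\alpha[M]=\alpha[N]+\oint fu_1v_1$ and $\beta[M]=\beta[N]-\oint fu_2v_2$. The Fredholm expansions of $\tau_0$, $\tau_1=\tau_0\alpha[M]$ and $\tau_{-1}=\tau_0\beta[M]$ are
\begin{equation}\label{fred}
\tau_j=\sum_{l\ge0}\frac1{l!}\oint\!\cdots\!\oint V_j(\zeta)\prod_{i=1}^lf(\zeta_i)\,d\zeta_i .
\end{equation}
Here, with $\cG_\zeta=(\cG(\zeta_i,\zeta_{i'}))_{i,i'}$,
\[
V_0=\det\cG_\zeta,\quad
V_1=\det\begin{pmatrix}\alpha[N]&-v_1(\zeta_{i'})\\v_1(\zeta_i)&\cG_\zeta\end{pmatrix},\quad
V_{-1}=\det\begin{pmatrix}\beta[N]&v_2(\zeta_{i'})\\v_2(\zeta_i)&\cG_\zeta\end{pmatrix}.
\]
Group the terms by the numbers $l_p$ of variables on the circle around $p$. Each $V_j$ is divisible by the Vandermonde determinant of these variables, and every monomial of that determinant contains a factor $(\zeta_i-p)^{l_p-1}$. So the terms with $l_p>m_p$ vanish.

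We compute $V_j$ at distinct points by Gaussian elimination. The first pivot is $W=\cG(\zeta_1,\zeta_1)=\det(\bv',\bv)(\zeta_1)$. If $W\ne0$, put
\[
Q_1(k)=I+\frac{\bv(\zeta_1)\bv^\perp(\zeta_1)}{W(k-\zeta_1)},\qquad\text{so that}\qquad
Q_1\bv=\bv-\frac{\cG(\cdot,\zeta_1)}W\,\bv(\zeta_1).
\]
This column vanishes at $\zeta_1$, and the other column of $Q_1N$ has at most a simple pole there. Hence $Q_1N=N_{(\zeta_1)}$. The kernel built from $Q_1\bv$ is $\cG(k,k')-\cG(k,\zeta_1)\cG(\zeta_1,k')/W$. The numbers $\alpha[N]$ and $\beta[N]$ change by $v_1^2(\zeta_1)/W$ and $-v_2^2(\zeta_1)/W$. Thus one elimination step replaces $N$ by $N_{(\zeta_1)}$ in all three determinants. By induction, $V_0$ is the product of the successive pivots, and
\[
V_1=V_0\,\alpha[N_\zeta],\qquad V_{-1}=V_0\,\beta[N_\zeta].
\]

By \eqref{lad} and Cauchy's estimate, the pivot for appending a point $k$ of sign $s$ to a list $\zeta$ is
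\[
W\doteq-s\,\frac{\Pi_{n+s}}{\Pi_n}\,\frac{\bigl(B(-\xi)\delta_\zeta(k)\bigr)^{-2s}}{(k+\xi)^2}.
\]
In particular it is nonzero. Multiplying the pivots and using \eqref{lad} at infinity, we obtain
\[
V_j(\zeta)\doteq\Pi_{n+j}\prod_i(-s_i)\bigl(\delta(\zeta_i)(\zeta_i+\xi)^{n+j}\bigr)^{-2s_i}\prod_{i<i'}(\zeta_i-\zeta_{i'})^{2s_is_{i'}} .
\]

On the circle around $p$ substitute $\zeta_i=p+u_i/(8is_pt(p+\xi))$ with $|u_i|=1$. Then $e^{2is_pt\theta(\zeta_i)}=e^{2is_pt\theta(p)+u_i}(1+O(t^{-1}))$, and the regular factors can be frozen at $p$ with the same error. The remaining integral is, by Andr\'eief's identity,
\[
\frac1{l!}\oint\!\cdots\!\oint\prod_{i<i'}(u_i-u_{i'})^2\prod_i\frac{e^{u_i}du_i}{u_i^m}
=\det\left(\frac1{(m-1-i-i')!}\right)_{i,i'=0}^{l-1}=\Delta_{m,l},
\]
where $m=m_p$ and $l=l_p$. Its integrand is bounded and its value is nonzero. So the relative error stays $O(\varepsilon)$ after integration, and \eqref{fred} becomes \eqref{tau}.
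\end{proof}

\begin{remark}
If $a_1$, $a_2$ and $b$ have no real zeros, finitely many of these neighborhoods cover $0\le\xi\le C$. For the shifted step, $a_1=1+\frac{A^2}{4k^2}e^{4ikR}$, $a_2=1$ and $b=\frac A{2ik}e^{2ikR}$ \cite{RS3}. So every direction is covered unless $2AR/\pi$ is an odd integer. For these critical $R$, which the theorem of \cite{RS3} excludes, only the rays $\xi=\pm A/2$ are missing.
\end{remark}

\begin{remark}
Suppose that $ik_0$ is the only imaginary zero and is a simple zero of $a_1$, as under Assumptions A. In Case II,
\[
\tau_0=1-\frac{c_{ik_0}\,\alpha_0}{k_0^2\,\delta^2(ik_0)}\,e^{-2k_0x-4ik_0^2t}\bigl(1+O(\varepsilon)\bigr),
\]
which is the denominator of a kink. The Airy functions in \eqref{acen} pass from exponential to oscillatory behavior at $z_0=1$, that is, at $x=\sqrt{8\lambda t}\sim2\sqrt{t\ln t/\pi}$.
\end{remark}

\subsection{Blow-up}

\begin{theorem}\label{th3}
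Let $q_0$ satisfy \eqref{data}, and let $a_2(0)\ne0$. Then $T_*<\infty$. Moreover, there are $K>0$ and times $t_i\to\infty$ such that $q(\cdot,t_i)$ has a real pole in $|x|\le K\ln t_i$.
\end{theorem}

The number $a_2(0)$ is a real-analytic function of $q_0$ in the space \eqref{data}, and it equals $1$ for $AH(x-R)$, $R\ge0$. So the hypothesis holds on an open dense set of data.

\begin{proof}
We compare two estimates for the increment of $\arg\tau_0$ across the central zone.

The real function $a_1(iu)a_2(-iu)$ is negative for small $u>0$ and tends to $1$ as $u\to\infty$. So the total multiplicity of the imaginary zeros is odd, and
\[
n_*:=\sum_{p\in\cZ}s_pm_p\ne0 .
\]

Let $x_1=K\ln t$. We first extend \eqref{tau} to complex $x$ with $|x|\le5x_1$. Carry out the construction of Section~\ref{s:cen} with $\xi=0$, so that $\lambda\sim\frac1{2\pi}\ln t$, and absorb the factors $e^{\pm2ikx}$ into $r_1$, $r_2$ and $g_p$. This adds $-2ikx$ to $\cL$. It leaves $\langle\cL\rangle$ unchanged and changes $\cL'$ by $O(h\lambda)$, which is admissible in Step 1. On the remote parts of the contour the factors $O(t^{C|k|})$ are absorbed by $e^{-ct|k|}$. On the circles of radius $O(1/t)$ used for Theorem~\ref{th2}, they are constant up to $1+O(t^{-1}\ln t)$. We obtain a function, holomorphic in $x$ and continuous in $(x,t)$,
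\begin{equation}\label{tc}
\tau_0(x,t)=\sum_{\mathbf l}C_{\mathbf l}(t)\,e^{-2x\sum l_p|p|}\bigl(1+o(1)\bigr),\qquad C_{\mathbf l}=T_{\mathbf l,0}\big|_{x=0}.
\end{equation}
Its real zeros are the points where the basic problem is not solvable.

By \eqref{dloc} and \eqref{nu0},
\[
\chi_0=\frac i\pi\int_{\xi'}^{\xi_1}\frac{\ln(u/\xi')}{u-\xi'}\,du+O(\lambda)=\frac{i\pi\lambda^2}2+O(\lambda).
\]
Also $\langle\cL\rangle=2\chi_0+O(1)$ by \eqref{Lp}, and $h=e^{-\pi\lambda}$. Hence $\ln G=-i\pi\lambda^2+O(\lambda)$. At $z_0=0$ we have $e^{\phi}=-i$, so Step 1 gives $\alpha_j=G(h/2)^{2j}(1+o(1))$. By \eqref{dloc}, $\delta(p)$ has a nonzero limit as $t\to\infty$. Therefore $C_{\mathbf 0}=1$ and $|C_{\mathbf l}|^{\pm1}\le t^C$, with $C$ independent of $K$. For $\mathbf m=(m_p)$, a continuous branch of the argument satisfies
\begin{equation}\label{arg}
\arg C_{\mathbf m}(t)=-4t\sum_ps_pm_p|p|^2-\pi n_*\lambda^2+O(\lambda).
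\end{equation}
Since $n_*\ne0$, we have $|\arg C_{\mathbf m}|\ge c\ln^2t$ for large $t$, whether or not the sum in \eqref{arg} vanishes.

Fix $K$ so large that the term $\mathbf l=\mathbf 0$ dominates \eqref{tc} at $x=x_1$ and the term $\mathbf l=\mathbf m$ dominates at $x=-x_1$. Suppose that $\tau_0\neq0$ on $[-x_1,x_1]$ for all large $t$. The increment $\Theta(t)$ of $\arg\tau_0$ from $x_1$ to $-x_1$ is then continuous in $t$. It equals $\arg C_{\mathbf m}+o(1)$ modulo $2\pi$. So $\Theta-\arg C_{\mathbf m}$ is bounded, and $|\Theta(t)|\ge c\ln^2t$.

On the other hand, we can bound $\Theta$ by Backlund's argument \cite[\S9.4]{Ti}. The function $\tau_0(x,t)+\overline{\tau_0(\bar x,t)}$ is holomorphic and of size $t^{O(1)}$ in $|x-x_1|\le4x_1$, and it equals $2+o(1)$ at the center. By Jensen's formula it has $O(\ln t)$ zeros in $|x-x_1|\le2x_1$. Thus $\Re\tau_0$ vanishes $O(\ln t)$ times on $[-x_1,x_1]$, and $\Theta(t)=O(\ln t)$. This is a contradiction.

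So the basic problem fails to be solvable at some point of $[-x_1,x_1]$ for arbitrarily large $t$. Both assertions now follow from Proposition~\ref{p:sol}.
\end{proof}

\end{document}
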